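\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Universality in complex Wishart ensembles:\\ A short proof of the 1 cut case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider complex Wishart matrices whose covariance matrix has two distinct
eigenvalues, each with multiplicity proportional to the dimension. When the
limiting spectrum is one interval, Mo proved by a $3\times3$ Riemann-Hilbert
analysis that the local correlations are given by the sine kernel in the bulk
and by the Airy kernel at both edges. We give a short proof of this theorem,
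and of the Tracy-Widom law for the largest eigenvalue, starting from the joint
density of the eigenvalues. Every limit is obtained by dominated convergence
in a double contour integral. In the bulk the contours come from the convexity
of the phase in $\cos\theta$ on circles about the origin. At the right edge
they are straight lines, and at the left edge they are logarithmic spirals.
\end{abstract}

\section{Introduction}
Consider the sample covariance matrix
\begin{equation*}
B_N=\frac1M\Sigma_N^{\frac12}X^{\dag}X\Sigma_N^{\frac12},
\end{equation*}
where the $M\times N$ matrix $X$ has independent standard complex Gaussian
entries. The Hermitian matrix $\Sigma_N$ has the eigenvalue $1$ with
multiplicity $N_0$ and the eigenvalue $a>0$, $a\neq1$, with multiplicity
$N_1=N-N_0$. As in \cite{Mo1}, we fix $0<c,\beta<1$ and let
$M\rightarrow\infty$ with $cM-N=O(1)$ and $\beta N-N_1=O(1)$. In the notation
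\begin{equation*}
b_0=1,\quad b_1=a^{-1},\quad c_0=c(1-\beta),\quad c_1=c\beta,
\end{equation*}
this assumption reads
\begin{equation}\label{eq:lim}
N_j=c_jM+O(1),\quad j=0,1.
\end{equation}
We write $\mathcal{P}(y)$ for the joint density of the unordered eigenvalues
of $B_N$, and
\begin{equation*}
\mathcal{R}_m(y_1,\ldots,y_m)=\frac{N!}{(N-m)!}\int_{\mathbb{R}_+^{N-m}}
\mathcal{P}(y)\,dy_{m+1}\cdots dy_N
\end{equation*}
for their correlation functions.

The empirical distribution of the eigenvalues has a nonrandom limit $F$, which
is described by the rational function
\begin{equation}\label{eq:g}
g(z)=\frac1z+\sum_{j}\frac{c_j}{b_j-z}.
\end{equation}
The zeros of $g'$ are the points $z=-\xi$, where $\xi$ is a root of the quartic
\begin{equation}\label{eq:quartic}
(1+\xi)^2(1+a\xi)^2-c_0\xi^2(1+a\xi)^2-c_1a^2\xi^2(1+\xi)^2.
\end{equation}
Denote its discriminant by $\Delta$. The 1 cut case is the case $\Delta<0$, in
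which the quartic has exactly two real roots and both are simple. The first
theorem is known \cite{CS}, \cite{Mo1}. It fixes the scaling constants, and we
include its proof.

\begin{theorem}\label{thm:density}
Suppose $\Delta<0$. The two real zeros of $g'$ can be labelled so that
$0<p_2<b_j<p_1$ for $j=0,1$, and the values $\lambda_k=g(p_k)$ satisfy
$0<\lambda_1<\lambda_2$. For $x\in(\lambda_1,\lambda_2)$ the equation $g(z)=x$
has exactly one root $p(x)$ in the upper half plane. Put
\begin{equation*}
\rho(x)=\frac1\pi\im p(x).
\end{equation*}
Then $F$ is supported on $[\lambda_1,\lambda_2]$, where $c\,dF(x)=\rho(x)dx$.
As $x\rightarrow\lambda_k$ inside this interval,
\begin{equation}\label{eq:rhok}
\rho(x)=\frac{\rho_k}{\pi}|x-\lambda_k|^{\frac12}+O(|x-\lambda_k|),
\quad\text{where }\rho_k>0,\quad g''(p_k)=\frac{2(-1)^k}{\rho_k^2}.
\end{equation}
\end{theorem}

\begin{remark}
With $z=-\xi$, the equation $g(z)=x$ is the cubic of \cite{Mo1}. If its
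reduced monic form has constant term $-r$ and discriminant $d$, then Cardano's
formula gives
\begin{equation*}
\rho(x)=\frac{\sqrt3}{2\pi}\left|\left(\frac{r+\sqrt{-d/27}}{2}\right)^{\frac13}
-\left(\frac{r-\sqrt{-d/27}}{2}\right)^{\frac13}\right|.
\end{equation*}
This is the formula in \cite{Mo1}, where the factor $\sqrt3$ is misprinted as
$3$. We normalize $\rho$ to have mass $c$, as in Section 3 of that paper, so
that $M\rho$ is the mean density of eigenvalues.
\end{remark}

Our aim is a simple proof of the main theorem of \cite{Mo1}, which is the
following.

\begin{theorem}\label{thm:main}
Suppose $\Delta<0$ and let $m\in\mathbb{N}$. For
$x_0\in(\lambda_1,\lambda_2)$ and $\sigma=M\rho(x_0)$,
\begin{equation}\label{eq:bulk}
\lim_{M\rightarrow\infty}\frac1{\sigma^m}\mathcal{R}_m
\left(x_0+\frac{u_1}{\sigma},\ldots,x_0+\frac{u_m}{\sigma}\right)
=\det\left(\frac{\sin\pi(u_i-u_j)}{\pi(u_i-u_j)}\right)_{i,j=1}^m.
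\end{equation}
For $k=1,2$ and $\sigma=(M\rho_k)^{\frac23}$,
\begin{equation}\label{eq:edge}
\begin{split}
\lim_{M\rightarrow\infty}\frac1{\sigma^m}\mathcal{R}_m
&\left(\lambda_k+(-1)^k\frac{u_1}{\sigma},\ldots,
\lambda_k+(-1)^k\frac{u_m}{\sigma}\right)\\
&=\det\left(K_{\Ai}(u_i,u_j)\right)_{i,j=1}^m,
\end{split}
\end{equation}
where
\begin{equation*}
K_{\Ai}(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}
=\int_0^\infty\Ai(u+t)\Ai(v+t)\,dt.
\end{equation*}
Both limits are uniform on compact subsets of $\mathbb{R}^m$.
\end{theorem}

The law of the largest eigenvalue requires a tail bound in addition to
(\ref{eq:edge}). Our estimates provide one, so we also obtain the last
result of \cite{Mo1}.

\begin{theorem}\label{thm:TW}
Suppose $\Delta<0$. For every $u_0\in\mathbb{R}$, the largest eigenvalue
$y_{\max}$ of $B_N$ satisfies
\begin{equation*}
\lim_{M\rightarrow\infty}
\mathbb{P}\left((M\rho_2)^{\frac23}(y_{\max}-\lambda_2)<u_0\right)
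=\exp\left(-\int_{u_0}^\infty(t-u_0)q^2(t)\,dt\right),
\end{equation*}
where $q''=tq+2q^3$ and $q(t)\sim-\Ai(t)$ as $t\rightarrow+\infty$.
\end{theorem}

The proof in \cite{Mo1}, like the related work \cite{LW}, \cite{Mo2}, goes
through the Riemann-Hilbert problem for multiple Laguerre polynomials. It needs
the sheet structure of a Riemann surface, the topology of a zero set, two
kinds of lenses and four local parametrices.

A more direct route starts from the double integral for the correlation kernel
due to Baik, Ben Arous and P\'ech\'e \cite{BBP}, who also credit Johansson.
The difficulty then lies in finding global contours, and three papers on this
route are the closest to ours. El Karoui \cite{El} treated the right edge with
contours assembled from several arcs, each estimated separately. Shcherbyna
\cite{Sh} treated the bulk with a circle and the $N$-dependent locus of all the
saddle points. This calls for bounds on the length of the locus and on its
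distance from the circle. Hachem, Hardy and Najim \cite{HHN} treated all regular
soft edges, and obtained their contours nonconstructively from the maximum
principle for subharmonic functions.

We take the same route, and settle the choice of contours by two short lemmas.
In the bulk, the real part of the phase is convex in $\cos\theta$ on
\emph{every} circle about the origin. The admissible angles at each radius
therefore form an interval, and any smooth selection from these intervals is a
suitable contour (Lemma \ref{le:bulk}). At the edges, the lines of slope
$\pm1$ through the saddle point work globally, provided they are drawn in the
variable $z$ at the right edge and in the variable $\log z$ at the left edge
(Lemma \ref{le:edge}). No level curve or path of steepest descent has to be
traced. A further saving comes from (\ref{eq:lim}), which lets us work with
the limiting phase and its fixed saddle points. The papers \cite{El},
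\cite{Sh}, \cite{HHN} allow much more general $\Sigma_N$, for which this last
saving is not available.

Several ingredients are borrowed. Obtaining the sine kernel as a residue from
crossing contours is a standard device \cite{Jo1}, \cite{OR}. The circle in
Lemma \ref{le:bulk} is the one in \cite{Sh}, and the idea of using the maximum
principle to find contours is taken from \cite{HHN}. The positive weights in
(\ref{eq:mix}) occur in the computations of \cite{El}. Rays at angle $\pi/4$
have been used for related models, for instance in \cite{Jo2}, \cite{BBCS},
\cite{WY}. We have not seen the selection argument or the spirals elsewhere.

Beyond textbook analysis, the proof of Theorem \ref{thm:main} quotes only two
identities for finite $N$, stated at the beginning of Section \ref{se:kernel}.
The Mar\v cenko-Pastur theorem is used only to identify $\rho/c$ as the density
of $F$, and \cite{TW} only to evaluate the limit in Theorem \ref{thm:TW}.

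\section{Hermite interpolation and the correlation kernel}\label{se:kernel}
Let $\varphi_1,\ldots,\varphi_N$ and $\psi_1,\ldots,\psi_N$ be bases of the
spaces
\begin{equation*}
V=\mathrm{span}\{y^le^{-Mb_jy}:\ 0\leq l<N_j,\ j=0,1\},\quad
W=\mathrm{span}\{y^{M-N},\ldots,y^{M-1}\}.
\end{equation*}
We use two classical facts. First, by the Harish-Chandra-Itzykson-Zuber
formula, $\mathcal{P}(y)$ is proportional to
$\det(\varphi_i(y_l))\det(\psi_i(y_l))$ on $\mathbb{R}_+^N$ (see \cite{BBP}).
Second, for any density of this form the matrix
$A_{il}=\int_0^\infty\psi_i\varphi_l\,dy$ is invertible, and \cite{Bo}
\begin{equation}\label{eq:det}
\mathcal{R}_m(y_1,\ldots,y_m)=\det\left(K(y_i,y_l)\right)_{i,l=1}^m,\quad
K(x,y)=\sum_{i,l}\varphi_i(x)(A^{-1})_{il}\psi_l(y).
\end{equation}
Equivalently, $K$ is the unique element of $V\otimes W$ such that
\begin{equation}\label{eq:repro}
\int_0^\infty K(x,y)\varphi(y)\,dy=\varphi(x),\quad\varphi\in V.
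\end{equation}

We now derive the formula of \cite{BBP} in a form that lets the contours
cross. Call a domain \emph{admissible} if its boundary is a piecewise smooth
simple curve, and it is either bounded or agrees outside a large disc with a
sector $|\arg(z-z_0)|<\pi/4$. Boundaries are oriented with the domain on the
left. Put $P(z)=\prod_j(z-b_j)^{N_j}$.

\begin{proposition}\label{pro:kernel}
Let $D$ and $-E$ be admissible, with $b_0,b_1\in D$, $0\in E$ and
$\p D\cap\p E$ finite. Then for $x,y>0$,
\begin{equation}\label{eq:kernel}
\begin{split}
K(x,y)={}&\frac{M}{2\pi i}\int_{D\cap\p E}e^{M(y-x)w}dw\\
&+\frac{M}{(2\pi i)^2}\int_{\p E}\int_{\p D}
\frac{z^MP(w)}{w^MP(z)}\,\frac{e^{Myw-Mxz}}{w-z}\,dz\,dw.
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
The factors $e^{-Mxz}$ and $e^{Myw}$ decay exponentially at infinity in $D$
and $E$ respectively, so the residue theorem applies in both domains. Consider
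Hermite's interpolation polynomial
\begin{equation*}
L_x(w)=\frac1{2\pi i}\int_{\p D}\frac{P(z)-P(w)}{z-w}\,
\frac{z^Me^{-Mxz}}{P(z)}\,dz.
\end{equation*}
It has degree less than $N$ in $w$. Its coefficients are sums of residues at
the $b_j$, so as functions of $x$ they belong to $V$. For $w\notin\p D$,
Cauchy's formula gives
\begin{equation}\label{eq:hermite}
L_x(w)=\mathbf{1}_D(w)\,w^Me^{-Mxw}
+\frac{P(w)}{2\pi i}\int_{\p D}\frac{z^Me^{-Mxz}}{P(z)(w-z)}\,dz.
\end{equation}
Hence the right hand side of (\ref{eq:kernel}) equals
\begin{equation*}
\tilde K(x,y)=\frac{M}{2\pi i}\int_{\p E}w^{-M}L_x(w)e^{Myw}dw.
\end{equation*}
Here $w^{-M}L_x(w)$ is a combination of the powers $w^{-n}$ with
$M-N<n\leq M$. The power $w^{-n}$ contributes $M^ny^{n-1}/(n-1)!$, whose
integral against $e^{-Mby}$ over $\mathbb{R}_+$ is $b^{-n}$. Therefore
$\tilde K\in V\otimes W$, and by (\ref{eq:hermite}),
\begin{equation*}
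\int_0^\infty\tilde K(x,y)e^{-Mby}dy=b^{-M}L_x(b)
=e^{-Mbx}+O\left((b-b_j)^{N_j}\right),\quad b\rightarrow b_j.
\end{equation*}
Taking the derivatives of order $0,\ldots,N_j-1$ at $b=b_j$ shows that
$\tilde K$ satisfies (\ref{eq:repro}). Thus $\tilde K=K$.
\end{proof}

\section{Saddle points and the eigenvalue distribution}\label{se:saddle}
\subsection{The support and the density}\label{se:density}
\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $b_-<b_+$ be the numbers $b_0,b_1$ in increasing order. On $(0,b_-)$ the
function $g$ is positive and tends to $+\infty$ at both ends, so it has a
positive minimum at some point $p_2$. On $(b_+,\infty)$ it starts from
$-\infty$ and behaves like $(1-c)/z$ at infinity, so it has a positive maximum
at some point $p_1$. Since $\Delta<0$, these are the only real zeros of $g'$,
and $(-1)^kg''(p_k)>0$. The points $0,p_2,b_-,b_+,p_1$ thus cut $\mathbb{R}$
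into six intervals, which $g$ maps bijectively onto
\begin{equation*}
(-\infty,0),\quad(\lambda_2,\infty),\quad(\lambda_2,\infty),\quad\mathbb{R},
\quad(-\infty,\lambda_1),\quad(0,\lambda_1).
\end{equation*}
If $\lambda_2\leq\lambda_1$, the value $\lambda_1$ would be taken five times,
counting multiplicity, although $g$ has degree 3. So $\lambda_1<\lambda_2$.
For $x\in(\lambda_1,\lambda_2)$ the equation $g(z)=x$ has one simple real root
and hence two nonreal conjugate roots. For all other $x>0$ the three roots are
real. As $x\rightarrow\lambda_k$, two of the roots are
$p_k\pm(2(x-\lambda_k)/g''(p_k))^{1/2}+O(|x-\lambda_k|)$, which gives
(\ref{eq:rhok}).

It remains to identify $F$. Let $\underline{F}=(1-c)\delta_0+cF$ and
$S(x)=\int(x-t)^{-1}d\underline{F}(t)$. The Mar\v cenko-Pastur theorem
\cite{MP}, \cite{Si} states that $g(S(x))=x$ for nonreal $x$. If
$\alpha\geq1-c$ is the mass of $\underline F$ at $0$, then $S(x)\sim\alpha/x$
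as $x\rightarrow0$ along the imaginary axis. Since $g(z)\sim(1-c)/z$ at
infinity, $\alpha=1-c$, and so $\underline F$ has mass $c$ on $(0,\infty)$.
The roots of $g(z)=x$ are locally bounded for $x\neq0$. Near each positive
$x\neq\lambda_1,\lambda_2$ they are distinct and analytic, and $S$ agrees with
one of them below the real axis. By Stieltjes inversion, $\underline F$ has
the density $\pi^{-1}\im S(x-i0)\geq0$ on $(0,\infty)$. This vanishes outside
$[\lambda_1,\lambda_2]$, and inside it is either identically $0$ or
identically $\rho$. As $c>0$, it is $\rho$.
\end{proof}

\subsection{Geometry of the phase function}\label{se:geo}
Fix $x_0\in[\lambda_1,\lambda_2]$. Let $p=p(x_0)$ if $x_0$ is an interior
point, and $p=p_k$ if $x_0=\lambda_k$. Define
\begin{equation}\label{eq:phase}
f(z)=-x_0z+\log z-\sum_jc_j\log(z-b_j),\quad h(z)=\re\left(f(z)-f(p)\right).
\end{equation}
Then $f'=g-x_0$ vanishes at $p$. The function $h$ does not depend on the
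branches of the logarithms, and $h(\overline z)=h(z)$. It is harmonic except
at $0$, where it tends to $-\infty$, and at the $b_j$, where it tends to
$+\infty$. We look for domains with $h\leq0$ on $\p D$ and $h\geq0$ on $\p E$.

\subsubsection{Contours in the bulk}
\begin{lemma}\label{le:bulk}
Let $p=r_0e^{i\theta_0}$ with $0<\theta_0<\pi$. Then $h>0$ on the circle
$|z|=r_0$, except at $p$ and $\overline p$. Moreover, there is a smooth
function $\vartheta:(0,\infty)\rightarrow(0,\pi)$, equal to $\theta_0$ near
$r_0$ and to $\pi/4$ near $0$ and $\infty$, such that
$h(re^{\pm i\vartheta(r)})<0$ for all $r\neq r_0$.
\end{lemma}
\begin{proof}
We have $h(re^{i\theta})=H_r(\cos\theta)$, where
\begin{equation*}
H_r(t)=-x_0rt-\frac12\sum_jc_j\log(r^2+b_j^2-2rb_jt)+\log r-\re f(p).
\end{equation*}
Clearly $H_r''>0$ on $(-1,1)$. Since $h$ and its gradient vanish at $p$, both
$H_{r_0}$ and $H_{r_0}'$ vanish at $\cos\theta_0$. This proves the first claim.
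It also gives $\p_\theta^2h(p)=H_{r_0}''(\cos\theta_0)\sin^2\theta_0>0$. As $h$
is harmonic, $\p_r^2h(p)<0$, and so
\begin{equation}\label{eq:radial}
h(re^{i\theta_0})<0\quad\text{for all $r\neq r_0$ close to $r_0$}.
\end{equation}

For $r\neq r_0$ let $I_r=\{\theta\in(0,\pi):h(re^{i\theta})<0\}$. This set is
an interval because $H_r$ is convex. To see that it is not empty, consider the
minimum of $h$ on the closed annulus with radii $r$ and $r_0$. It is negative
by (\ref{eq:radial}), so it is not attained at a point $b_j$ or on $|z|=r_0$.
By the minimum principle it is attained on $|z|=r$. Symmetry and continuity
then give $I_r\neq\emptyset$.

Every point of the compact interval $[0,\infty]$ now has a neighborhood $U$
and an angle that lies in $I_r$ for all $r\in U\setminus\{0,r_0,\infty\}$. At
$r_0$ we take $\theta_0$. At $0$ and $\infty$ we take $\pi/4$, because
$h(re^{i\pi/4})\rightarrow-\infty$ there. At any other $r$ we take any angle
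in $I_r$, and a small $U$ whose closure avoids $0,r_0,\infty$. Let $\vartheta$
be the average of these angles with respect to a finite smooth partition of
unity. Since $I_r$ is an interval, $\vartheta(r)\in I_r$.
\end{proof}

\subsubsection{Contours at the edges}
For $x_0=\lambda_k$ we use the coordinate $s$ defined by $z=z_k(s)$, where
\begin{equation*}
z_2(s)=p(1+s),\quad z_1(s)=pe^{-s}.
\end{equation*}
The imaginary part of $s$ ranges over $J_2=\mathbb{R}$ and $J_1=[-\pi,\pi]$
respectively. Since $f'(p)=f''(p)=0$, (\ref{eq:rhok}) gives in both cases
\begin{equation}\label{eq:cubic}
f(z_k(s))-f(p)=\frac{p^3}{3\rho_k^2}s^3+O(s^4),\quad s\rightarrow0.
\end{equation}

\begin{lemma}\label{le:edge}
Let $x_0=\lambda_k$. There is a constant $\kappa>0$ such that
\begin{equation}\label{eq:sign}
\mp h\left(z_k(\pm|t|+it)\right)\geq\kappa\min(|t|,|t|^3),\quad t\in J_k.
\end{equation}
\end{lemma}
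\begin{proof}
Put $s=(1+i)t$ and $z=z_k(s)$. By (\ref{eq:cubic}), $|h(z)|$ is of exact order
$|t|^3$ as $t\rightarrow0$. For $k=2$ it is of exact order $|t|$ as
$|t|\rightarrow\infty$. As $h(p)=0$ and $h(\overline z)=h(z)$, it is therefore
enough to show that $\frac{d}{dt}h(z)<0$ for $t\in J_k\setminus\{0\}$.

The rational function $zf'(z)/(z-p)^2$ vanishes at infinity, and its only
poles are simple poles at the $b_j$. Hence
\begin{equation}\label{eq:mix}
zf'(z)=(z-p)^2\sum_j\frac{\omega_j}{b_j-z},\quad
\omega_j=\frac{c_jb_j}{(b_j-p)^2}>0.
\end{equation}

Let $k=2$, so that $0<p<b_j$. By (\ref{eq:mix}) and $(1+i)^3=-2(1-i)$,
\begin{equation*}
\frac{d}{dt}f(z)=-2p^3t^2\sum_j\frac{\omega_j}{b_j}
\left(\frac{1-i}{z}+\frac{1-i}{b_j-z}\right).
\end{equation*}
Since $\re z-\im z=p$, the two fractions in the bracket have real parts
$p/|z|^2$ and $(b_j-p)/|b_j-z|^2$. Both are positive, as required.

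Let $k=1$, so that $0<b_j<p$. Then $z-b_j$ is a convex combination of $z-p$
and $z$. Because $1/\zeta=\overline\zeta/|\zeta|^2$, it follows that
$1/(z-b_j)$ is a combination of $1/(z-p)$ and $1/z$ with positive
coefficients, which depend on $z$. By (\ref{eq:mix}), the derivative
$\frac{d}{ds}f(z)=-zf'(z)$ is then a positive combination of
\begin{equation*}
z-p=p(e^{-s}-1)\quad\text{and}\quad
\frac{(z-p)^2}{z}=p(e^{-s}-1)+p(e^{s}-1).
\end{equation*}
It remains to note that, for $0<|t|\leq\pi$ and either sign,
\begin{equation*}
\re\left((1+i)(e^{\pm s}-1)\right)=e^{\pm t}(\cos t\mp\sin t)-1
=-2\int_0^{\pm t}e^\tau\sin\tau\,d\tau<0.\qedhere
\end{equation*}
\end{proof}

\section{Asymptotic analysis of the kernel}\label{se:asym}
With $x_0$ and $p$ as in Section \ref{se:geo}, put
\begin{equation}\label{eq:G}
G(z)=e^{-Mx_0(z-p)}\frac{z^MP(p)}{p^MP(z)}
=e^{M(f(z)-f(p))}\prod_j\left(\frac{z-b_j}{p-b_j}\right)^{c_jM-N_j}.
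\end{equation}
The second expression holds near $p$, and in absolute value everywhere. The
integrand of the double integral in (\ref{eq:kernel}) is
\begin{equation}\label{eq:integrand}
\frac{G(z)}{G(w)}\,\frac{e^{M(y-x_0)w-M(x-x_0)z}}{w-z}.
\end{equation}
From now on $M$ is large, and $C$ denotes constants independent of $M$.

On the curves of Lemmas \ref{le:bulk} and \ref{le:edge} we have
$\big|\log|z-b_j|\big|\leq C(1+|h(z)|)$. Indeed,
$h=-c_j\log|z-b_j|+O(1)$ near $b_j$, and $|h|$ grows linearly along the
unbounded rays. The exponents $c_jM-N_j$ are bounded by (\ref{eq:lim}), so
$\big|\log|G|-Mh\big|\leq C(1+|h|)$. On these curves, therefore,
\begin{equation}\label{eq:Gbound}
|G|\leq Ce^{-M|h|/2}\ \text{ where }h\leq0,\qquad
|G|^{-1}\leq Ce^{-M|h|/2}\ \text{ where }h\geq0.
\end{equation}

\subsection{The kernel in the bulk}
\begin{proposition}\label{pro:bulk}
Let $x_0\in(\lambda_1,\lambda_2)$. Uniformly for bounded real $u$ and $v$,
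\begin{equation}\label{eq:sine}
\lim_{M\rightarrow\infty}\frac1MK\left(x_0+\frac uM,x_0+\frac vM\right)
=e^{(v-u)\re p}\,\frac{\sin\left(\pi\rho(x_0)(u-v)\right)}{\pi(u-v)}.
\end{equation}
\end{proposition}
\begin{proof}
In the notation of Lemma \ref{le:bulk}, apply Proposition \ref{pro:kernel} with
\begin{equation*}
D=\{re^{i\theta}:\ r>0,\ |\theta|<\vartheta(r)\},\quad E=\{|w|<r_0\}.
\end{equation*}
The domain $D$ contains the positive real axis, and $D\cap\p E$ is an arc from
$\overline p$ to $p$. The single integral in (\ref{eq:kernel}) thus contributes
$\frac1{2\pi i}\int_{\overline p}^{p}e^{(v-u)w}dw$ to $K/M$. This is exactly
the right hand side of (\ref{eq:sine}).

For $|u|,|v|\leq R$, Lemma \ref{le:bulk} and (\ref{eq:Gbound}) bound the
contribution of the double integral by
\begin{equation*}
C\int_{\p E}\int_{\p D}\frac{e^{R|z|-M|h(z)|/2}}{|w-z|}\,|dz|\,|dw|.
\end{equation*}
The two curves meet only at $p$ and $\overline p$, where they cross at right
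angles, so $|w-z|^{-1}$ is locally integrable on $\p D\times\p E$. Since $|h|$
grows linearly along $\p D$, the integral is finite for large $M$. As
$M\rightarrow\infty$ its integrand decreases to $0$ for $z\neq p,\overline p$,
and so the integral tends to $0$.
\end{proof}

\subsection{The kernel near the edge points $\lambda_k$}
Let $x_0=\lambda_k$ and $\sigma=(M\rho_k)^{\frac23}$. Define
\begin{equation*}
\hat K(u,v)=\frac{e^{Mp(x-y)}}{\sigma}K(x,y),\quad
x=\lambda_k+(-1)^k\frac u\sigma,\quad y=\lambda_k+(-1)^k\frac v\sigma.
\end{equation*}

\begin{proposition}\label{pro:edge}
As $M\rightarrow\infty$, $\hat K(u,v)\rightarrow K_{\Ai}(u,v)$ uniformly for
bounded real $u$ and $v$. If $k=2$ and $u_0\in\mathbb{R}$, there is a constant
$C$ such that for all large $M$,
\begin{equation}\label{eq:tail}
|\hat K(u,v)|\leq Ce^{-u-v},\quad u,v\geq u_0.
\end{equation}
\end{proposition}
\begin{proof}
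Put $\epsilon=\sigma/(Mp)$, so that $M\epsilon^3=\rho_k^2/p^3$. By
(\ref{eq:cubic}), (\ref{eq:G}) and (\ref{eq:lim}),
\begin{equation}\label{eq:local}
G(z_k(\epsilon\zeta))\rightarrow e^{\zeta^3/3}\quad
\text{locally uniformly in $\zeta\in\mathbb{C}$}.
\end{equation}
We use the curves of Lemma \ref{le:edge} with their tips cut off. Let
\begin{equation*}
\Gamma_\pm=\{\pm\max(1,|\tau|)+i\tau:\ \tau\in\mathbb{R}\},
\end{equation*}
oriented upwards, and let $\Gamma_\pm^\epsilon$ be the parts on which
$\epsilon\tau\in J_k$. We take $\p D$ and $\p E$ to be the curves
\begin{equation*}
z=z_k(\epsilon\zeta),\quad\zeta\in\Gamma_+^\epsilon,\qquad
w=z_k(\epsilon\eta),\quad\eta\in\Gamma_-^\epsilon.
\end{equation*}
For $k=2$, the domains $D$ and $E$ are disjoint truncated sectors that open to
the right and to the left. The parametrization reverses the orientation of
$\p D$ only. For $k=1$, they are the nested domains
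\begin{equation*}
D=\{|z|<pe^{-\max(\epsilon,|\arg z|)}\},\quad
E=\{|w|<pe^{\max(\epsilon,|\arg w|)}\},
\end{equation*}
with arguments in $[-\pi,\pi]$, and both orientations are reversed. In either
case $b_0,b_1\in D$ and $0\in E$ for small $\epsilon$, and $\p E$ does not meet
$\overline D$. The single integral in (\ref{eq:kernel}) is therefore absent.

Write $z_k(\epsilon\zeta)=p+(-1)^kp\epsilon\chi(\zeta)$. Thus
$\chi(\zeta)=\zeta$ for $k=2$, and
$\chi(\zeta)=(1-e^{-\epsilon\zeta})/\epsilon$ for $k=1$. Then
(\ref{eq:kernel}) and (\ref{eq:integrand}) give
\begin{equation}\label{eq:scaled}
\hat K(u,v)=\frac1{(2\pi i)^2}\int_{\Gamma_-^\epsilon}\int_{\Gamma_+^\epsilon}
\frac{G(z)}{G(w)}\,e^{v\chi(\eta)-u\chi(\zeta)}\,
\frac{\chi'(\zeta)\chi'(\eta)}{\chi(\zeta)-\chi(\eta)}\,d\zeta\,d\eta.
\end{equation}

We bound the three factors of the integrand. The last one is
$1/(\zeta-\eta)$ for $k=2$ and
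$\epsilon/(e^{\epsilon\zeta}-e^{\epsilon\eta})$ for $k=1$. Its modulus is at
most $\frac12$, because $\re\zeta\geq1$ and $\re\eta\leq-1$. For the middle
factor, we have $|\chi(\zeta)|\leq e^\pi|\zeta|$ on both contours. For the
first factor, (\ref{eq:sign}) and (\ref{eq:Gbound}) show that $|G(z)|$ and
$|G(w)|^{-1}$ are at most
\begin{equation*}
C\exp\left(-\frac\kappa2\min\left(M\epsilon|\tau|,M\epsilon^3|\tau|^3\right)\right)
\end{equation*}
at the points with parameter $|\tau|\geq1$. For $|\tau|\leq1$ they are bounded,
by (\ref{eq:local}). Now $M\epsilon^3$ is constant and
$M\epsilon\rightarrow\infty$. Hence for every $R>0$ there is a constant $C_R$
such that, for all large $M$,
\begin{equation}\label{eq:dom}
|G(z)/G(w)|\leq C_Re^{-R(|\zeta|+|\eta|)}.
\end{equation}

Since $\chi(\zeta)\rightarrow\zeta$ and $\chi'(\zeta)\rightarrow1$, dominated
convergence in (\ref{eq:scaled}) gives
\begin{equation*}
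\hat K(u,v)\rightarrow\frac1{(2\pi i)^2}\int_{\Gamma_-}\int_{\Gamma_+}
\frac{e^{\zeta^3/3-u\zeta}\,e^{-\eta^3/3+v\eta}}{\zeta-\eta}\,d\zeta\,d\eta,
\end{equation*}
uniformly for bounded $u$ and $v$. This limit is $K_{\Ai}(u,v)$, as one sees by
inserting $(\zeta-\eta)^{-1}=\int_0^\infty e^{-t(\zeta-\eta)}dt$ and using
\begin{equation*}
\Ai(u)=\frac1{2\pi i}\int_{\Gamma_\pm}e^{\pm(\zeta^3/3-u\zeta)}d\zeta.
\end{equation*}

Finally let $k=2$ and $u,v\geq u_0$. From $\re\zeta\geq1$ and $\re\eta\leq-1$
we get
\begin{equation*}
|e^{v\eta-u\zeta}|\leq e^{2u_0-u-v}\,e^{|u_0|(|\zeta|+|\eta|)}.
\end{equation*}
Using this in (\ref{eq:scaled}), together with (\ref{eq:dom}) for
$R=|u_0|+1$, proves (\ref{eq:tail}).
\end{proof}

\section{Universality of the correlation functions}\label{se:univ}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiplying $K(x,y)$ by $e^{\gamma(x-y)}$, for any constant $\gamma$, does not
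change the determinants in (\ref{eq:det}). So (\ref{eq:bulk}) follows from
Proposition \ref{pro:bulk}, with $u$ and $v$ replaced by $u_i/\rho(x_0)$ and
$u_j/\rho(x_0)$. In the same way (\ref{eq:edge}) follows from Proposition
\ref{pro:edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TW}]
Take $k=2$. By inclusion-exclusion, the probability in the theorem equals
\begin{equation*}
1+\sum_{m=1}^N\frac{(-1)^m}{m!}\int_{(u_0,\infty)^m}
\det\left(\hat K(u_i,u_j)\right)_{i,j=1}^mdu_1\cdots du_m.
\end{equation*}
By (\ref{eq:tail}) and Hadamard's inequality, the determinant is at most
$C^mm^{m/2}e^{-2(u_1+\cdots+u_m)}$ in absolute value. The series
$\sum_mC^mm^{m/2}/m!$ converges for every $C$, so dominated convergence
applies. The limit is the Fredholm determinant $\det(I-K_{\Ai})$ on
$L^2(u_0,\infty)$. Tracy and Widom \cite{TW} proved that this determinant
equals $\exp(-\int_{u_0}^\infty(t-u_0)q^2(t)dt)$.
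\end{proof}

\section{Conclusions}
We have recovered the bulk and edge limits of \cite{Mo1}, under the same
hypotheses and with the same uniformity, from one exact formula and two
lemmas on the sign of $h$.

The condition $\Delta<0$, and the fact that $\Sigma_N$ has only two distinct
eigenvalues, were used only in Section \ref{se:density}, to locate the saddle
points. The rest of the argument applies unchanged to any fixed finite set of
eigenvalues $b_j^{-1}$ with multiplicities $c_jM+O(1)$, where $c_j>0$ and
$\sum_jc_j<1$. It gives the sine kernel at every $x_0>0$ for which $g(z)=x_0$
has a nonreal root. It also gives the Airy kernel at the two outermost edges,
where $(-1)^kg''(p_k)>0$ follows from (\ref{eq:mix}). When the support has
several components, the saddle point of an inner edge lies between two of the
$b_j$, and Lemma \ref{le:edge} does not cover it. For those edges we refer to
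\cite{Mo2} and \cite{HHN}.

\end{document}
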